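\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{A Fujita--Osgood Classification of Stochastic Heat Equations\\ Driven by L\'evy White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
 \partial_tu=-(-\Delta)^{\alpha/2}u+f(u)+\Lambda,\qquad 0<\alpha\le2,
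\]
on a bounded domain of $\R^d$. Here $\Lambda$ is any L\'evy space--time white noise for which the linear equation has a function-valued solution. Two integral tests decide what happens. Suppose, for instance, that $f\ge0$ is nondecreasing and that $\Lambda$ has positive jumps. If $\int^\infty f(r)r^{-2-\alpha/d}\,\dd r=\infty$, no solution survives a positive jump. Otherwise local solutions exist, and they explode with positive probability if and only if $\int^\infty\dd r/f(r)<\infty$. Thus the Osgood criterion known for Gaussian noise fails for jump noise, even for convex $f$, and the first integral is the exact correction. We also treat sign-changing $f$, prove almost sure explosion with finite mean, and characterize when the mean explosion time is bounded in the initial state. The classification extends to multiplicative noise with a bounded nondegenerate Lipschitz coefficient.
\end{abstract}

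\section{Introduction}
\subsection{Background}
For the heat equation on an interval with additive Gaussian white noise and a nonnegative convex reaction $f$, explosion is governed by the Osgood condition $\int^\infty\dd r/f(r)<\infty$. Fern\'andez Bonder and Groisman \cite{BG} proved that it is sufficient. Foondun and Nualart \cite{FN} proved that it is necessary; see also \cite{DKZ}.

Li, Shiozawa and Wang \cite{LSW} recently extended the sufficiency to pure-jump L\'evy white noise on $(0,1)$. They assume that $f\ge0$ is convex, and either that the negative jumps have a logarithmic moment or that $f$ satisfies a second Osgood condition at $-\infty$. Their theorem concerns any local solution that may exist. They construct one when the L\'evy measure is finite and $f(r)=|r|^\gamma$ with $1<\gamma<2$. This leaves two basic questions: when does a solution exist, and is the Osgood condition necessary for explosion?

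The Gaussian arguments estimate the supremum of the solution. They break down here because each jump inserts a Dirac mass, and the jump times are typically dense. Jim\'enez \cite{J} points out this obstruction and lists superlinear coefficients as an open problem for stable noise.

We answer both questions in every dimension, without convexity and without moment assumptions on the large jumps. In place of boundedness we prove that the stochastic convolution lies almost surely in the space--time weak Lebesgue space of exponent $1+\alpha/d$, and that a single jump makes this bound sharp. For the Laplacian this is the Fujita exponent $1+2/d$.

The same exponent appears in the one-point tail estimates of Chong and Kevei \cite{CK} for the linear equation; see \cite{SW} for the fractional case. Our first integral test has deterministic predecessors. Brezis and Friedman \cite{BF} treated power absorption with Dirac initial data. Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite{LRSV} characterized local existence for $L^1$ data, and uniqueness is studied in \cite{LS}. The use of weak Lebesgue spaces for semilinear equations with measure data goes back to B\'enilan and Brezis \cite{BB}. In our problem the forcing is in general not a measure.

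\subsection{Main result: Solvability and explosion}
Let $D\subset\R^d$ be bounded, open and connected, and let $\alpha\in(0,2]$. Let $\mathcal A=-(-\Delta)^{\alpha/2}$ be the generator of the symmetric $\alpha$-stable process killed on leaving $D$; for $\alpha=2$ it is the Dirichlet Laplacian. Let $(\varphi_j)$ be an orthonormal basis of $L^2(D)$ with $\mathcal A\varphi_j=-\mu_j\varphi_j$ and $\varphi_1>0$. Put
\[
 p:=1+\frac\alpha d,\qquad Q_t:=(0,t)\times D .
\]
Let $\lambda$ be a L\'evy measure on $\R\setminus\{0\}$, let $N$ be a Poisson random measure with intensity $\dd t\,\dd x\,\lambda(\dd z)$, and let $W$ be an independent Gaussian white noise. We use their usual natural filtration $(\mathcal F_t)$. For $\kappa\ge0$ set
\[
 \Lambda(\dd t,\dd x)=\kappa W(\dd t,\dd x)+\int_{|z|\le1}z\,\widetilde N(\dd t,\dd x,\dd z)+\int_{|z|>1}z\,N(\dd t,\dd x,\dd z).
\]
We study
\begin{equation}\label{spde}
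 \partial_tu=\mathcal Au+f(u)+\Lambda,\qquad u(0)=u_0\in L^1(D).
\end{equation}
Throughout, $f:\R\to\R$ is continuous and monotone near $+\infty$ and near $-\infty$. Fix $R_0\ge1$ such that $f$ is monotone and does not change sign on each of $(-\infty,-R_0]$ and $[R_0,\infty)$. We call $f$ \emph{regular} if it is locally Lipschitz and, for $R_0$ large, convex or concave on each of these half-lines. Convex functions and polynomials are regular.

Solutions are defined path by path. Let $L_j(s):=\int_0^s\int_D\varphi_j\,\dd\Lambda$. A \emph{solution on $Q_t$} is a function $u$ with $u,f(u)\in L^1(Q_t)$ such that, for every $j$ and almost every $s<t$,
\begin{equation}\label{weak}
 \langle u(s),\varphi_j\rangle=\langle u_0,\varphi_j\rangle+\int_0^s\langle f(u(r))-\mu_ju(r),\varphi_j\rangle\,\dd r+L_j(s).
\end{equation}
A \emph{maximal solution} is a pair $(u,T)$ with $T\in(0,\infty]$, such that $u$ is a solution on $Q_t$ for every $t<T$, and $f(u)\notin L^1(Q_T)$ if $T<\infty$. We call $T$ the explosion time.

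The Fujita and Osgood integrals are
\[
 F_\pm:=\int_1^\infty\frac{|f(\pm r)|}{r^{1+p}}\,\dd r,\qquad
 I_\pm:=\int_1^\infty\frac{\dd r}{1+(\pm f(\pm r))^+}.
\]
For $|z|\le1$, let $\varpi(z)$ be $z^2$, $z^2(1+|\log|z||)$ or $|z|^p$ according as $p>2$, $p=2$ or $p<2$.

\begin{condition}[Small jumps]\label{cN}
$\int_{|z|\le1}\varpi(z)\,\lambda(\dd z)<\infty$, and $\kappa=0$ if $p\le2$.
\end{condition}

\begin{condition}[Fujita condition]\label{cF}
$F_++F_-<\infty$.
\end{condition}

Condition \ref{cN} is the small-jump condition of the linear theory \cite{CK,SW}. It holds for every noise when $d=1$ and $\alpha=2$. Under it, $Z$ denotes the solution of \eqref{spde} with $f=0$ and $u_0=0$.

\begin{theorem}[Solvability]\label{t1}
Almost surely, the following hold for every $u_0\in L^1(D)$.
\begin{enumerate}
\item[\rm(i)] If Condition \ref{cN} fails, there is no solution on any $Q_t$.
\item[\rm(ii)] If $F_+=\infty$, there is no solution on $Q_t$ for any $t$ larger than the time of a positive jump of $\Lambda$. The same holds for $F_-$ and negative jumps.
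\item[\rm(iii)] Under Conditions \ref{cN} and \ref{cF}, a maximal solution exists. If $T<\infty$, then $\|u(t)-Z(t)\|_1\to\infty$ as $t\uparrow T$.
\end{enumerate}
If $f$ is regular, the solution in {\rm(iii)} is unique and adapted, and $T$ is a stopping time.
\end{theorem}

\begin{theorem}[Osgood criterion]\label{t2}
Assume Conditions \ref{cN} and \ref{cF}.
\begin{enumerate}
\item[\rm(i)] If $I_+=I_-=\infty$, then almost surely every maximal solution has $T=\infty$.
\item[\rm(ii)] Suppose that $I_+<\infty$ and $\lambda((0,\infty))>0$, or that $I_-<\infty$ and $\lambda((-\infty,0))>0$. Then, for every $u_0$ and $t>0$, there is an event of positive probability on which every maximal solution has $T\le t$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Assume Condition \ref{cN}. Suppose that $\lambda$ charges both half-lines, or that $\lambda((0,\infty))>0$ and $f\ge0$ is nondecreasing. Then the two theorems cover every case:
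\[
\begin{array}{ll}
 F_++F_-=\infty: & \text{no solution survives a jump of the corresponding sign};\\
 F_++F_-<\infty,\ I_+\wedge I_-<\infty: & \text{local existence, and explosion with positive probability};\\
 F_++F_-<\infty,\ I_+\wedge I_-=\infty: & \text{global existence}.
\end{array}
\]
In the first case there is no local solution at all if those jumps have infinite rate. For one-sided $\lambda$, we do not treat the cases in which the only obstruction lies on the side without jumps.

(ii) In \cite{LSW} the lifetime is defined by blow-up of the $H^{-1}$ norm. The solutions considered there satisfy \eqref{weak}, so our nonexistence results and upper bounds on the lifetime apply to them.
\end{remark}

The next example follows the deterministic construction in \cite{LRS}.

\begin{example}[The Osgood condition is not necessary for breakdown]
Put $r_1=1$ and $f=0$ on $(-\infty,1]$. Let $f$ be continuous with slope $r_n^p$ on $[r_n,r_{n+1}]$, where $r_{n+1}\ge3r_n$ is so large that $\int_{r_n}^{r_{n+1}}\dd r/(1+f(r))\ge1$. Then $f$ is nonnegative, nondecreasing and convex, and $I_+=\infty$. Since $f\ge r_n^{p+1}$ on $[2r_n,3r_n]$, also $F_+=\infty$. Take $d=1$ and $\alpha=2$. With Gaussian noise the solution is global \cite{FN}. With any noise such that $\lambda((0,\infty))=\infty$, there is no local solution.
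\end{example}

\subsection{Sharp criteria for the explosion time}
Set
\[
 H(r):=\int_0^r\frac{\dd s}{1+s+|f(-s)|}.
\]

\begin{theorem}[Almost sure explosion with finite mean]\label{t3}
Assume Condition \ref{cN}. Suppose that $f$ is bounded below, $I_+<\infty$, $\lambda((0,\infty))>0$, and
\begin{equation}\label{Hmom}
 \int_{(-\infty,-1)}H(|z|)\,\lambda(\dd z)<\infty .
\end{equation}
Then, for every $u_0$, there is a random time $S$ such that almost surely there is no solution on $Q_S$, and
\[
 \E S\le C\bigl(1+H(\|u_0\|_1)\bigr),
\]
with $C$ independent of $u_0$. In particular, every maximal solution has $T\le S<\infty$.
\end{theorem}

We have $H(r)\le\log(1+r)$, and $H$ is bounded under the Osgood condition at $-\infty$. Hence \eqref{Hmom} contains both alternatives of \cite{LSW}.

\begin{theorem}[Uniform explosion]\label{t4}
Assume Conditions \ref{cN} and \ref{cF}. Let $f$ be regular, $I_+<\infty$ and $\lambda((0,\infty))>0$. The following are equivalent:
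\begin{enumerate}
\item[\rm(a)] $\sup_{u_0\in L^1(D)}\E T<\infty$;
\item[\rm(b)] $\sup_{u_0\in L^1(D)}\Pp(T>t)\le Ce^{-ct}$ for some $c,C>0$ and all $t>0$;
\item[\rm(c)] $\int_1^\infty\dd r/(1+|f(-r)|)<\infty$.
\end{enumerate}
\end{theorem}

Theorems \ref{t1}, \ref{t2} and \ref{t4} give at once the following.

\begin{corollary}[Power classification]
Assume Condition \ref{cN} and $\lambda((0,\infty))>0$. Let $f(r)=|r|^\gamma$ or $f(r)=|r|^{\gamma-1}r$.
\begin{enumerate}
\item[\rm(i)] If $0<\gamma\le1$, maximal solutions exist and are global.
\item[\rm(ii)] If $1<\gamma<1+\alpha/d$, there is a unique maximal solution, and $T$ has an exponential tail uniformly in $u_0$.
\item[\rm(iii)] If $\gamma\ge1+\alpha/d$, no solution survives a positive jump.
\end{enumerate}
\end{corollary}

For the equation of \cite{LSW}, the range in (ii) is $1<\gamma<3$, for every L\'evy measure that charges $(0,\infty)$.

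\subsection{Application to multiplicative L\'evy noise}
Consider
\begin{equation}\label{mult}
 \partial_tu=\mathcal Au+f(u)+\sigma(u)\Lambda,\qquad u(0)=u_0\in L^1(D).
\end{equation}
Here a solution is a predictable field which, before a stopping time $T$, has $f(u)\in L^1(Q_t)$ and satisfies the mild equation \eqref{mild} below with $\xi=\sigma(u)$. We set $u=0$ after $T$, and define maximality as before.

\begin{theorem}\label{t5}
Let $f$ be regular, and let $\sigma$ be Lipschitz with $0<\inf\sigma\le\sup\sigma<\infty$. Suppose that $p>2$, or that $\kappa=0$ and $\int_{|z|\le1}|z|^q\lambda(\dd z)<\infty$ for some $q<p$. Under Condition \ref{cF}, equation \eqref{mult} has a unique maximal solution. Moreover, Theorems \ref{t1}{\rm(ii)}, \ref{t2} and \ref{t3} hold for each solution of \eqref{mult}.
\end{theorem}

Section \ref{s2} contains the linear estimates. Sections \ref{s3} and \ref{s4} prove Theorems \ref{t1} and \ref{t2}. Section \ref{s5} proves Theorems \ref{t3} and \ref{t4}, and Section \ref{s6} proves Theorem \ref{t5}.

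\section{Weak-Type Estimates}\label{s2}
\subsection{Heat potentials}
Let $P_t$ and $k_t(x,y)$ be the semigroup and heat kernel of $\mathcal A$, and put $\theta=d/\alpha$, so that $p=1+1/\theta$. We use the following standard facts. The kernel is symmetric, continuous, strictly positive and sub-Markov, and $k_t\le Ct^{-\theta}$. For $x$ in a compact subset of $D$ and small $t$, one has $k_t(x,y)\ge ct^{-\theta}$ when $|x-y|\le t^{1/\alpha}$. The $\varphi_j$ are bounded and continuous, and the spectral expansion of $k_t$ converges uniformly for $t\ge t_0>0$. Finally, $P_t$ is strongly continuous on $L^1(D)$.

Fix a ball $B$ with closure in $D$. The lower bound and positivity give
\begin{equation}\label{ball}
 c_B:=\inf_{0<t\le1}\inf_{x\in B}P_t\one_B(x)>0 .
\end{equation}
Also, for $y\in D$ there is $c_y>0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{klow}
 |\{(t,x)\in Q_\varepsilon:k_t(x,y)>r\}|\ge c_yr^{-p}\quad\text{for all large }r.
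\end{equation}
For a finite measure $\nu$, or a function regarded as a density, write
\[
 G\nu(t,x):=\int_{[0,t)\times D}k_{t-s}(x,y)\,\nu(\dd s,\dd y),
\]
and let $G^*$ be the adjoint of $G$. The function $Pa(t,x):=P_ta(x)$ is of this form. Define
\[
 [v]_t:=\sup_{r>0}r\,|\{|v|>r\}\cap Q_t|^{1/p}.
\]
Then $[v+w]_t\le2[v]_t+2[w]_t$, and $[v]_t$ controls the $L^q(Q_t)$ norm for $q<p$.

\begin{lemma}\label{pot}
\begin{enumerate}
\item[\rm(i)] $\|G\one_E\|_\infty+\|G^*\one_E\|_\infty\le C|E|^{1-1/p}$.
\item[\rm(ii)] $[G\nu]_t\le C\|\nu\|$, where $\|\nu\|$ is the total variation.
\item[\rm(iii)] If $a\in L^1(D)$ and $g\in L^1(Q_t)$, then $r^p|\{|Pa+Gg|>r\}\cap Q_t|\to0$ as $r\to\infty$.
\item[\rm(iv)] If $h\ge0$ is nondecreasing, then
\[
 \int_{\{|v|>R\}\cap Q_t}h(|v|)\le[v]_t^p\,\eta_h(R),\qquad\text{where }\ \eta_h(R):=p\int_R^\infty\frac{h(r)}{r^{1+p}}\,\dd r .
\]
\item[\rm(v)] $G$ is compact on $L^1(Q_t)$.
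\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the time lag at $\rho$ bounds each term in (i) by $\rho+C\rho^{-\theta}|E|$. Take $\rho=|E|^{1-1/p}$. For $E=\{G|\nu|>r\}\cap Q_t$, part (i) gives
\[
 r|E|\le\int G^*\one_E\,\dd|\nu|\le C\|\nu\||E|^{1-1/p},
\]
which is (ii). Part (iii) is trivial for bounded $a$ and $g$, and follows in general from (ii) by approximation. Part (iv) is the layer-cake formula for the nondecreasing function $h\one_{(R,\infty)}$.

For (v), cut off the time lags below $\varepsilon$ by a continuous factor. This changes $G$ by at most $\varepsilon$ in operator norm. By the spectral expansion and the Stone--Weierstrass theorem in the time variables, the new kernel is a uniform limit of bounded finite-rank kernels.
\end{proof}

Put $\bar f(r):=1+\sup_{|s|\le r\vee R_0}|f(s)|$ and $\eta:=\eta_{\bar f}$. By tail monotonicity, Condition \ref{cF} says that $\eta(R)$ is finite, and then $\eta(R)\to0$ as $R\to\infty$. In that case
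\begin{equation}\label{integ}
 [v]_t<\infty\quad\Longrightarrow\quad\bar f(|v|)\in L^1(Q_t).
\end{equation}

\begin{lemma}[Kato's inequality]\label{kato}
Let $v=Pa+Gg-G\nu$, where $a$ and $g$ are integrable and $\nu\ge0$ is a finite sum of point masses. Let $y\ge0$ be a $C^1$ function of time. Then, for every $t$,
\[
 (v(t)-y(t))^+\le P_t(a-y(0))^++G\bigl((g-y')\one_{\{v>y\}}\bigr)(t).
\]
\end{lemma}

\begin{proof}
Let $\Phi\in C^1(\R)$ be convex, with $\Phi=0$ on $(-\infty,0]$ and $0\le\Phi'\le1$. For a constant $c\ge0$, Jensen's inequality and the sub-Markov property give $\Phi(P_s\psi-c)\le P_s\Phi(\psi-c)$. Put $X=v-y$, $t_i=it/n$ and
\[
 R_i=\int_{t_{i-1}}^{t_i}\bigl(P_{t_i-s}g(s)-y'(s)\bigr)\dd s .
\]
Since $X(t_i)-R_i\le P_{t/n}v(t_{i-1})-y(t_{i-1})$, convexity yields
\[
 \Phi(X(t_i))\le P_{t/n}\Phi(X(t_{i-1}))+\Phi'(X(t_i))R_i .
\]
Iterate and let $n\to\infty$. As $X$ is $L^1$-continuous except at finitely many times, dominated convergence gives $\Phi(X(t))\le P_t\Phi(X(0))+G(\Phi'(X)(g-y'))(t)$. Now let $\Phi'\uparrow\one_{(0,\infty)}$.
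\end{proof}

If $f$ is regular, let $L(r)$ be its Lipschitz constant on $[-r,r]$. Convexity or concavity on the tails gives $L(r)\le C+2\bar f(2r)/r$ for $r\ge1$. Hence Condition \ref{cF} implies
\begin{equation}\label{Lsum}
 \sum_{j\ge0}L(2^{j+1})2^{-j(p-1)}<\infty .
\end{equation}
Write $g_\beta(s,x)=e^{-\beta s}g(s,x)$, and let $G_\beta$ be the operator with kernel $e^{-\beta(t-s)}k_{t-s}$.

\begin{lemma}[A Gronwall inequality]\label{gron}
Let $f$ be regular and assume Condition \ref{cF}. For each $M$, the following holds for all large $\beta$. If $U\ge0$, $[U]_t\le M$, and $g,b\in L^1(Q_t)$ satisfy $0\le g\le L(U)Gg+b$, then $\|g_\beta\|_1\le2\|b_\beta\|_1$.
\end{lemma}

\begin{proof}
For every $J\ge0$,
\begin{equation}\label{Ldec}
 L(U)\le L(2^J)+\sum_{j\ge J}L(2^{j+1})\one_{\{U>2^j\}} .
\end{equation}
By Lemma \ref{pot}(i),
\[
 \|G_\beta^*(L(U)\one_{Q_t})\|_\infty\le\frac{L(2^J)}\beta+CM^{p-1}\sum_{j\ge J}L(2^{j+1})2^{-j(p-1)} .
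\]
This is at most $1/2$ if we choose first $J$ and then $\beta$ large. Now integrate $g_\beta\le L(U)G_\beta g_\beta+b_\beta$ over $Q_t$.
\end{proof}

\subsection{The stochastic convolution}
Assume Condition \ref{cN}. To treat \eqref{spde} and \eqref{mult} together, let $\xi$ be a predictable field lying between two positive constants. Constants below depend on $\xi$ only through these bounds. Equation \eqref{spde} corresponds to $\xi=1$. We take a jointly measurable version of
\[
 Z(t,x)=Z_\xi(t,x):=\int_0^t\int_Dk_{t-s}(x,y)\xi(s,y)\,\Lambda(\dd s,\dd y).
\]
Let $(s_i,y_i,z_i)$ be the atoms of $N$. For $\delta\in(0,1]$,
\begin{equation}\label{dec}
 Z=Z^\delta+G\nu^\delta-c_\delta G\xi,\qquad
 \nu^\delta:=\sum_{|z_i|>\delta}z_i\xi(s_i,y_i)\delta_{(s_i,y_i)},\qquad c_\delta:=\int_{\delta<|z|\le1}z\,\lambda(\dd z).
\end{equation}
Here $Z^\delta$ comes from $\kappa W$ and the compensated jumps of size at most $\delta$.

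\begin{proposition}[Exact integrability]\label{noise}
Let $t>0$.
\begin{enumerate}
\item[\rm(i)] There is $C$, independent of $\delta$, such that $\E[Z^\delta]_t^p\le C$ and $\Pp(|Z^\delta(s,x)|>r)\le Cr^{-p}$ for all $s\le t$, $x\in D$ and $r>0$. In particular, $[Z]_t<\infty$ almost surely.
\item[\rm(ii)] Almost surely, if $N$ has an atom with $s_i<t$ and $\pm z_i>0$, then
\[
 \liminf_{r\to\infty}r^p|\{\pm Z>r\}\cap Q_t|>0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By linearity we may assume $\xi\le1$. Fix $(s,x)$ and regard $k=k_{s-s'}(x,y)$ as a function of $(s',y)\in Q_s$. Lemma \ref{pot}(ii) gives $|\{k>\rho\}|\le C(1\wedge\rho^{-p})$. Thus, for $r\ge1$ and $|z|\le1$,
\begin{equation}\label{trunc}
\begin{aligned}
 \int_{Q_s}|z|k\one_{\{|z|k>r\}}&\le C|z|^pr^{1-p},\\
 \int_{Q_s}z^2k^2\one_{\{|z|k\le r\}}&\le Cz^2\int_0^{r/|z|}\rho(1\wedge\rho^{-p})\,\dd\rho\le Cr\varpi(z).
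\end{aligned}
\end{equation}
Also $|z|^p\le\varpi(z)$, and $\int_{Q_s}k^2\le C$ if $p>2$. In particular, $Z^\delta(s,x)$ is well defined.

(i) Let $E_r$ be the random set of points $(s,x)$, $s\le t$, such that $|z_i|k_{s-s_i}(x,y_i)>r$ for some atom with $s_i<s$ and $|z_i|\le\delta$. Then
\[
 \Pp((s,x)\in E_r)\le Cr^{-p},\qquad |E_r|\le Cr^{-p}\Sigma_\delta,\qquad\text{where }\ \Sigma_\delta:=\sum_{s_i\le t,\,|z_i|\le\delta}|z_i|^p ,
\]
and $\E\Sigma_1<\infty$. If $(s,x)\notin E_r$, then $Z^\delta(s,x)$ is the sum of three terms:
\begin{itemize}
\item a Wiener integral with bounded bracket;
\item the compensator of the region $\{|z|k>r\}$, which is bounded by \eqref{trunc};
\item the compensated integral $M_r$ of $\phi=z\xi k\one_{\{|z|k\le r,\,|z|\le\delta\}}$.
\end{itemize}
Take $a=\pm(\log r)/r$. Since $|\phi|\le r$, we have $e^{a\phi}-1-a\phi\le e^{|a|r}\phi^2/r^2=\phi^2/r$. The exponential supermartingale and \eqref{trunc} therefore give $\E e^{aM_r}\le C$. Hence $\Pp(|M_r|>(p+1)r)\le Cr^{-p-1}$. With $K=p+3$, it follows that
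\[
 \Pp\bigl(|Z^\delta(s,x)|>Kr,\ (s,x)\notin E_r\bigr)\le Cr^{-p-1},\qquad r\ge1.
\]
This proves the one-point bound. By Fubini's theorem it also gives
\[
 \E\sum_{j\ge0}2^{jp}\bigl|(\{|Z^\delta|>K2^j\}\cap Q_t)\setminus E_{2^j}\bigr|\le C .
\]
Together with the bound on $|E_r|$, this yields $\E[Z^\delta]_t^p\le C$ and, almost surely,
\begin{equation}\label{limsup}
 \limsup_{r\to\infty}r^p|\{|Z^\delta|>r\}\cap Q_t|\le C\Sigma_\delta .
\end{equation}
Finally, $[Z]_t<\infty$ by \eqref{dec} and Lemma \ref{pot}(ii).

(ii) Suppose that $z_i>0$, and let $\delta=1/n<z_i$. The atoms of $\nu^\delta$ in $Q_t$ are finite in number and have distinct times. So on a short slab $(s_i,s_i+\varepsilon)\times D$, the function $Z-Z^\delta$ differs from $z_i\xi(s_i,y_i)k_{\cdot-s_i}(\cdot,y_i)$ by a bounded function. By \eqref{klow} and \eqref{limsup}, the lower limit in (ii) is at least $c_{y_i}(z_i\inf\xi/3)^p-C\Sigma_\delta$. This is positive for large $n$. Negative jumps are treated in the same way.
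\end{proof}

\begin{remark}\label{cond}
The proof of (i) uses only that $W$ and the jumps of size at most $\delta$ are white noises with respect to the filtration. Its bounds therefore also hold conditionally on all jumps of size larger than $\delta$ and, after a shift of time, conditionally on the past.
\end{remark}

For fixed $s$, almost surely,
\begin{equation}\label{coef}
 \langle Z(s),\varphi_j\rangle=\int_0^s\int_De^{-\mu_j(s-r)}\varphi_j(y)\xi(r,y)\,\Lambda(\dd r,\dd y).
\end{equation}
Indeed, this is Fubini's theorem for the Wiener part and for the jumps larger than $\delta$. The remaining terms tend to zero in $L^1(\Omega)$ as $\delta\to0$, by \eqref{trunc} with $r=1$.

A function $a\in L^1(D)$ is determined by its coefficients, since these determine $P_ta$. Solving the scalar equations \eqref{weak}, we see that for $\xi=1$ they are equivalent to
\begin{equation}\label{mild}
 u=w+Gf(u),\qquad w:=Pu_0+Z .
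\end{equation}
From now on we use \eqref{mild}. We allow general $\xi$, except in the proofs of Theorems \ref{t1}(i) and \ref{t4}. Every solution on $Q_t$ satisfies $[u]_t<\infty$. At a deterministic time $s$, we define $u(s)\in L^1(D)$ by the right side of \eqref{mild}. By \eqref{coef}, $u(s+\cdot)$ then solves the equation with initial value $u(s)$ and the shifted noise.

\section{The Fujita Condition and Solvability}\label{s3}

Functions defined on a time slab are extended by zero.

\begin{lemma}[One time step]\label{step}
Assume Condition \ref{cF}. There is a nonincreasing function $M\mapsto\tau(M)\in(0,1]$ with the following properties. Let $J=(s,t)$ have length at most $\tau(M)$, and let $w$ be any function with $[w]_t\le M$.
\begin{enumerate}
\item[\rm(a)] There is $g\in L^1(J\times D)$ with $g=f(w+Gg)$ on $J\times D$.
\item[\rm(b)] If $g\in L^1(J\times D)$ and $|g|\le\bar f(|w|+G|g|)$, then $\|g\|_1\le1/2$.
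\end{enumerate}
\end{lemma}

\begin{proof}
If $\|g\|_1\le1$, Lemma \ref{pot}(ii) and (iv) give
\[
 \int_{J\times D}\bar f(|w|+G|g|)\le|J||D|\bar f(R)+C(M+1)^p\eta(R).
\]
Choose $R$ and then $\tau(M)$ so that the right side is at most $1/2$.

In (b), the norm of $g$ on $(s,t')\times D$ is continuous in $t'$ and starts at zero. It is at most $1/2$ whenever it is at most $1$. This proves (b).

The map $g\mapsto f(w+Gg)$ preserves the unit ball of $L^1(J\times D)$, and its range is uniformly integrable by Lemma \ref{pot}(iv). By Lemma \ref{pot}(v) and Vitali's theorem, it is continuous and has relatively compact range. Schauder's theorem gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) For $\varepsilon=1/n$, let
\[
 Y_\varepsilon(s,x):=\int_0^s\int_Dk_{s+\varepsilon-r}(x,y)\,\Lambda(\dd r,\dd y).
\]
The kernel is bounded, so this exists for every noise. If $u$ is a solution on $Q_t$, then $Y:=u-Pu_0-Gf(u)\in L^1(Q_t)$. Comparing coefficients by means of \eqref{weak} gives $Y_\varepsilon(s)=P_\varepsilon Y(s)$ for almost every $s<t$. Hence $\sup_\varepsilon\|Y_\varepsilon\|_{L^1(Q_t)}<\infty$. We show that this event is null for each rational $t$.

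An infinitely divisible variable with Gaussian variance $a^2$ and L\'evy measure $\Pi$ gives mass at most $CA^{-1/2}$ to any unit interval, where $A=a^2+\int(1\wedge v^2)\Pi(\dd v)$; see \cite[Chapter III]{P}. Let $A_\varepsilon$ be this quantity for $Y_\varepsilon(s,x)$. With $k$ as in the proof of Proposition \ref{noise}, Fatou's lemma gives
\[
 \liminf_{\varepsilon\to0}A_\varepsilon\ge\kappa^2\int_{Q_s}k^2+\int_{|z|\le1}2z^2\int_0^{1/|z|}\rho\,|\{k>\rho\}|\,\dd\rho\,\lambda(\dd z).
\]
By \eqref{klow}, the right side is infinite when Condition \ref{cN} fails. Thus $|Y_\varepsilon(s,x)|\to\infty$ in probability, and $\E\int_{Q_t}(1+|Y_\varepsilon|)^{-1}\to0$. By Jensen's inequality, $\|Y_\varepsilon\|_{L^1(Q_t)}\to\infty$ in probability, as required.

(ii) By (i), we may assume Condition \ref{cN}. Let $u$ be a solution on $Q_t$, and suppose that a positive jump occurs before $t$. Proposition \ref{noise}(ii), Lemma \ref{pot}(iii) and \eqref{mild} give $|\{u>r\}\cap Q_t|\ge cr^{-p}$ for all large $r$. If $F_+=\infty$, then $|f|$ is unbounded near $+\infty$, hence nondecreasing there. For large $R$, the layer-cake formula yields
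\[
 \int_{Q_t}|f(u)|\ge cp\int_R^\infty|f(r)|r^{-1-p}\,\dd r=\infty ,
\]
a contradiction. The other sign is symmetric.

(iii) Suppose that a solution has been constructed on $Q_s$, where $s\ge0$. Apply Lemma \ref{step}(a) to $w+G(f(u)\one_{Q_s})$, with $M$ its weak norm on $Q_{s+1}$. This extends the solution to $Q_{s+\tau(M)}$. Iterating from $s=0$ gives times increasing to some $T>0$. If $T<\infty$ and $f(u)\in L^1(Q_T)$, the values of $M$ stay bounded. The steps are then bounded below, which is impossible. So $(u,T)$ is maximal.

Let $(u,T)$ be any maximal solution with $T<\infty$, and let $v=Gf(u)$. Suppose that $\|v(s)\|_1$ is bounded along a sequence $s\uparrow T$. Lemma \ref{step}(b), applied to $w+P_{\cdot-s}v(s)$ with $s$ close to $T$, gives $f(u)\in L^1(Q_T)$, a contradiction. Hence $\|u(t)-Z(t)\|_1\to\infty$.

Now let $f$ be regular, and let $u,\tilde u$ be solutions on $Q_t$. The function $g=|f(u)-f(\tilde u)|$ satisfies $g\le L(|u|\vee|\tilde u|)Gg$. Lemma \ref{gron} gives $g=0$, so $u=\tilde u$. In particular, $T>t$ exactly when a solution on $Q_t$ exists. The set of $(w,g)\in L^1(Q_t)^2$ with $[w]_t<\infty$ and $g=f(w+Gg)$ is Borel, and its first projection is injective. By the Lusin--Souslin theorem, $\one_{\{T>t\}}$ and $\one_{\{T>t\}}u|_{Q_t}$ are Borel functions of $w|_{Q_t}$. This proves the last assertion.
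\end{proof}

\section{The Osgood Criterion}\label{s4}

The next lemma is the main deterministic step. We bound the solution by the sum of two functions. One solves an ordinary differential equation and is controlled by the Osgood integral. The other carries the peaks and is controlled by the Fujita integral.

\begin{lemma}[One-sided nonexplosion]\label{nonexp}
Assume Condition \ref{cF}. Let $T<\infty$ and $[w]_T<\infty$, and let $u$ solve \eqref{mild} on $Q_t$ for every $t<T$. If $I_+=\infty$, then $[u^+]_T<\infty$. If $I_-=\infty$, then $[u^-]_T<\infty$.
\end{lemma}

\begin{proof}
By symmetry, consider $I_+=\infty$. Put
\[
 v=Gf(u),\qquad b=\bar f(2|w|),\qquad h(r)=1+\sup_{0\le s\le2r}f^+(s).
\]
Then $b\in L^1(Q_T)$ by \eqref{integ}. Moreover, $\int^\infty\dd r/h(r)=\infty$ and $\eta_h(R)\to0$.

Where $v>0$, either $|w|\le v$ and $0\le u\le2v$, or $|u|\le2|w|$. In both cases $f(u)\le h(v)+b$. By Lemma \ref{kato}, $V:=v^+$ satisfies
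\[
 V\le G(h(V)+b).
\]
Let $y'=h(2y)$ with $y(0)=R$. This solution is finite at all times. Set
\[
 E=\{V>2y\},\qquad U=G(h(V)\one_E+b),\qquad m(t)=\int_{E\cap Q_t}h(V).
\]
For $t<T$ we have $[V]_t<\infty$, so $m$ is finite and continuous on $[0,T)$. Outside $E$ we have $h(V)\le y'$. Since $Gy'\le y$, it follows that $V\le y+U$. On $E$ this gives $2U>V>2R$. Lemma \ref{pot}(ii) and (iv) now yield
\[
 m(t)\le\int_{\{2U>2R\}\cap Q_t}h(2U)\le C\bigl(m(t)+\|b\|_1\bigr)^p\eta_h(2R).
\]
Choose $R$ such that $C(1+\|b\|_1)^p\eta_h(2R)<1$. As $m(0)=0$, the function $m$ never reaches $1$. Therefore $[U]_T<\infty$, and $u^+\le|w|+y(T)+U$ proves the claim.
\end{proof}

For Gaussian noise, explosion can be proved by following the infimum of the solution over a ball \cite{FN}. That infimum may be $-\infty$ here, so we need a version which tolerates an integrable error.

\begin{lemma}[Osgood comparison with an integrable error]\label{blow}
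Assume $I_+<\infty$. For $M<\infty$ and $\tau\in(0,1]$, the following holds for all large $A$. If $J$ is an interval of length $\tau$ and $\|Y\|_{L^1(J\times B)}\le M$, there is no $u$ with $f^+(u)\in L^1(J\times B)$ and
\[
 u\ge A-Y+G(f^+(u)\one_{J\times B})\quad\text{a.e. on }J\times B .
\]
\end{lemma}

\begin{proof}
Take $J=(0,\tau)$, and let $A$ be so large that $f$ is positive and nondecreasing on $[A/4,\infty)$. Suppose that $u$ exists. Put $V=A+G(f^+(u)\one_{J\times B})$, $a_j=2^jA$ and $t_0=0$.

Assume that $V\ge a_j$ on $(t_j,\tau)\times B$, which is true for $j=0$. Then $f^+(u)\ge f(a_j/2)$ on this set, outside $\{Y>a_j/2\}$. The exceptional set has measure at most $2M/a_j$. By \eqref{ball} and Lemma \ref{pot}(i),
\[
 V(t,x)\ge f(a_j/2)\bigl(c_B(t-t_j)-C(2M/a_j)^{1-1/p}\bigr),\qquad t_j<t<\tau,\ x\in B .
\]
Hence $V\ge a_{j+1}$ on $(t_{j+1},\tau)\times B$, where
\[
 c_B(t_{j+1}-t_j)=\frac{2a_j}{f(a_j/2)}+C(2M/a_j)^{1-1/p}.
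\]
The right sides sum to at most $8\int_{A/4}^\infty\dd r/f(r)+C'(M/A)^{1-1/p}$. For large $A$ we thus have $t_j\le\tau/2$ for all $j$. Then $V=\infty$ on $(\tau/2,\tau)\times B$, although $V$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) If $T<\infty$, Lemma \ref{nonexp} gives $[u]_T<\infty$. Then $f(u)\in L^1(Q_T)$ by \eqref{integ}, contrary to maximality.

(ii) By symmetry, let $I_+<\infty$, and choose $\delta\in(0,1]$ with $\lambda((\delta,\infty))>0$. Put $w_0=Pu_0+Z^\delta-c_\delta G\xi$. By Remark \ref{cond}, there is $M$ such that $[w_0]_1\le M$ has probability at least $1/2$, conditionally on the jumps of size larger than $\delta$. Let $2\tau=t\wedge\tau(M)$.

Consider the event that $[w_0]_1\le M$ and that $N$ has exactly $n$ atoms with $s_i\le1$ and $|z_i|>\delta$, all in $(0,\tau/2)\times B\times(\delta,\infty)$. It has positive probability for every $n$. On it, $G\nu^\delta\ge0$ on $Q_1$, and $G\nu^\delta\ge cn$ on $(\tau,2\tau)\times B$, with $c>0$ independent of $n$.

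Suppose that $u$ is a solution on $Q_{2\tau}$. Then $u^-\le|w_0|+Gf^-(u)$, and $f^-(u)\le\bar f(u^-)$ because $f\ge0$ on $[R_0,\infty)$. Lemma \ref{step}(b) gives $\|f^-(u)\|_{L^1(Q_{2\tau})}\le1/2$. So $Y=|w_0|+Gf^-(u)$ is bounded in $L^1(Q_{2\tau})$ independently of $n$, and
\[
 u\ge cn-Y+Gf^+(u)\quad\text{on }(\tau,2\tau)\times B .
\]
For large $n$ this contradicts Lemma \ref{blow}. Hence $T\le2\tau\le t$ on our event.
\end{proof}

\section{The Renewal Step and the Mean Explosion Time}\label{s5}
In this section $\delta\in(0,1]$ satisfies $\lambda((\delta,\infty))>0$.

\subsection{Proof of Theorem \ref{t3}}
As in \cite{LSW}, we alternate returns from far below with attempts to explode. Here the return is measured by $\|u^-\|_1$, and no convexity is needed.

Put $f_0=f-\inf f\ge0$, and write $\nu^\delta=\nu_+-\nu_-$ according to the signs of the jumps. Then
\[
 u=v+Y-G\nu_-,\qquad v:=Pu_0+G\nu_++Gf_0(u),\qquad Y:=Z^\delta+G(\inf f-c_\delta\xi).
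\]
Fix $q\in(1,p)$ and define, for $y,r\ge0$,
\[
 h(y):=y^q\wedge\inf_{s\ge y/2}f_0(-s),\qquad H_0(r):=\int_0^r\frac{\dd s}{1+s+h(s)} .
\]
The function $h$ is continuous and nondecreasing. Hence $H_0$ is concave and subadditive. Tail monotonicity and $q>1$ give $H_0\le C(1+H)$.

For $x\ge0$, let $y_x\ge0$ solve $y'=-h(y)$ with $y(0)=x$, and set $\Psi(x)=y_x(1)/2$. We claim that
\begin{equation}\label{drop}
 H_0(\Psi(x))\le H_0(x)-\tfrac18\quad\text{whenever }\Psi(x)\ge\tfrac12 .
\end{equation}
If $h(s)\ge1+s$ throughout $[y_x(1),x]$, this interval contributes at least $1/2$ to $H_0(x)-H_0(\Psi(x))$. Otherwise $h(s_0)<1+s_0$ at some point $s_0\ge1$ of the interval, and $[s_0/2,s_0]$ contributes at least $1/8$. This proves \eqref{drop}.

\emph{Step 1: One block.} Choose $\ell\ge2$ such that $k_\ell\le1$ and $\|P_\ell1\|_1\le1/2$, and put $m=2\ell+1$. Let $u$ be a solution on $Q_m$ with $\|u_0^-\|_1\le x$. Then $v(\ell)\ge-x$.

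Set $b=|2Y|^q$, and let $y=y_x(t-\ell)$ for $t\in[\ell,\ell+1]$. Where $v<-y$, we have $u<Y-y$. If $Y\le y/2$ there, then $f_0(u)\ge h(y)$. If $Y>y/2$, then $h(y)\le b$. Thus $h(y)-f_0(u)\le b$ on $\{v<-y\}$. Lemma \ref{kato}, applied to $-v$ from time $\ell$, gives $v(\ell+1)\ge-2\Psi(x)-Gb(\ell+1)$. Consequently, for $t\in[\ell+1,m]$,
\begin{equation}\label{block}
 v(t)\ge-2\Psi(x)P_{t-\ell-1}1-Gb(t)+G\bigl(\one_{\{s>\ell+1\}}(\nu_++f_0(u))\bigr)(t).
\end{equation}
Taking $t=m$, we get $\|u(m)^-\|_1\le\Psi(x)+\zeta$, where $\zeta=\zeta'+\zeta''$ and
\[
 \zeta'=\|b\|_{L^1(Q_m)}+\|Y(m)\|_1,\qquad \zeta''=C\sum_{s_i<m,\,z_i<-\delta}|z_i| .
\]
Proposition \ref{noise}(i) gives $\E\zeta'\le C$. Subadditivity and \eqref{Hmom} give $\E H_0(\zeta'')<\infty$. By concavity and dominated convergence,
\[
 \E H_0(a+\zeta)-H_0(a)\le CH_0'(a)+\E\bigl[H_0(a+\zeta'')-H_0(a)\bigr]\longrightarrow0\quad\text{as }a\to\infty .
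\]
Fix $K\ge1/2$ such that this bound is at most $1/16$ for all $a\ge K$.

\emph{Step 2: An attempt to explode.} Let $\mathcal E$ be the event that $\|Gb+|Y|\|_{L^1(Q_m)}\le M$, that $\nu_-(Q_m)=0$, and that $\nu_+$ has at least $n$ atoms in $(\ell+1,\ell+3/2)\times B$. By Remark \ref{cond}, $M$ can be fixed so that $\Pp(\mathcal E)\ge\pi_n>0$ for every $n$. If $\Psi(x)\le K$ and $\mathcal E$ occurs, then \eqref{block} gives
\[
 u\ge cn-2K-(Gb+|Y|)+G\bigl(\one_{\{s>\ell+2\}}f_0(u)\bigr)\quad\text{on }(\ell+2,\ell+3)\times B .
\]
Fix $n$ so large that this contradicts Lemma \ref{blow} for $f_0$, and write $\pi=\pi_n$. Then there is no solution on $Q_m$ when $\Psi(x)\le K$ and $\mathcal E$ occurs.

\emph{Step 3: Renewal.} Define $\zeta_i$ and $\mathcal E_i$ in the same way from the noise shifted by $im$. By Remark \ref{cond}, the preceding estimates hold conditionally on $\mathcal F_{im}$. Set
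\[
 x_0=\|u_0\|_1,\qquad x_{i+1}=\Psi(x_i)+\zeta_i,\qquad \iota=\inf\{i\ge0:\Psi(x_i)\le K\text{ and }\mathcal E_i\text{ occurs}\}.
\]
By induction, $\|u(im)^-\|_1\le x_i$ as long as the solution exists. Hence there is no solution on $Q_S$ for $S=m(\iota+1)$.

Let $X_i=(H_0(x_i)+C_1)\one_{\{\iota\ge i\}}$, where $\pi C_1=H_0(K)+1/8$. Then
\[
 \E[X_{i+1}\mid\mathcal F_{im}]\le X_i-\tfrac1{16}\one_{\{\iota\ge i\}} .
\]
Indeed, if $\iota\ge i$ and $\Psi(x_i)>K$, this follows from \eqref{drop} and the choice of $K$. If $\iota\ge i$ and $\Psi(x_i)\le K$, the left side is at most $H_0(K)+\frac1{16}+(1-\pi)C_1=C_1-\frac1{16}$. Summing over $i$ gives $\E(\iota+1)\le16(H_0(x_0)+C_1)$. \qed

\subsection{Proof of Theorem \ref{t4}}
Clearly (b) implies (a).

\emph{(c) implies (b).} By (c), $f(-r)$ tends to $+\infty$ or to $-\infty$ as $r\to\infty$. In the first case $f$ is bounded below and $H$ is bounded, so the preceding proof applies. There $\int^\infty\dd s/h(s)<\infty$, so $\Psi$ is bounded. Taking $K\ge\sup\Psi$ gives $\Pp(\iota\ge i)\le(1-\pi)^i$ for every $u_0$, which proves (b).

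In the second case we compare two solutions and show that one of them explodes. Both Osgood integrals are finite, so $f$ is convex near $+\infty$ and concave near $-\infty$. In particular, $f'\ge-C$ almost everywhere. Using one-sided derivatives, let
\[
 \chi(r)=\tfrac12\min\{f'(r/4),f'(-r/4)\}
\]
for large $r$, and $\chi(r)=0$ for smaller $r$. Then $\chi\ge0$ is nondecreasing, and $\Gamma(r):=\int_0^r\chi$ is convex. At least half of any interval of length $r$ lies outside $(-r/4,r/4)$. Hence
\begin{equation}\label{incr}
 f(a+r)-f(a)\ge\Gamma(r)-Cr,\qquad a\in\R,\ r\ge0 .
\end{equation}
Also $\int^\infty\dd r/\Gamma(r)<\infty$, because $\Gamma(r)\ge\frac r2\chi(\frac r2)$ and $rf'(\pm r)\ge|f(\pm r)|-C$ for large $r$.

Let $\mathcal S=(0,1)\times B\times(\delta,\infty)$, and let $\rho\in(0,\infty)$ be its intensity. Add to $N$ a total of $n$ independent atoms, distributed according to the normalized intensity on $\mathcal S$. By the Mecke formula, the law of the new noise has density
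\[
 \Theta=\rho^{-n}N(\mathcal S)(N(\mathcal S)-1)\cdots(N(\mathcal S)-n+1)\in L^2(\Pp)
\]
with respect to the original law. Let $(\tilde u,\tilde T)$ be the corresponding maximal solution, with the same $u_0$.

Suppose that $T\wedge\tilde T>2$. On $Q_2$ we have $e:=\tilde u-u=G\nu+G(f(\tilde u)-f(u))$, where $\nu\ge0$ consists of the added atoms. Put $g=|f(\tilde u)-f(u)|\one_{\{e<0\}}$. Lemma \ref{kato} gives $e^-\le Gg$, so $g\le L(|u|\vee|\tilde u|)Gg$. By Lemma \ref{gron}, $g=0$, and thus $e\ge0$.

We now apply Kaplan's eigenfunction method \cite{K} to $e$. The function $a(t)=\langle e(t),\varphi_1\rangle/\|\varphi_1\|_1$ has $n$ upward jumps in $(0,1)$, each bounded below by a positive constant. Between jumps, \eqref{incr} and Jensen's inequality give $a'\ge\Gamma(a)-(C+\mu_1)a$. Hence $a(1)\ge cn$. For $n$ large, independently of $u_0$, the differential inequality forces $a$ to blow up before time $2$. This contradiction shows that $T\wedge\tilde T\le2$ almost surely. Therefore
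\[
 1\le\Pp(T\le2)+\E[\Theta\one_{\{T\le2\}}]\le\Pp(T\le2)+\|\Theta\|_{L^2(\Pp)}\Pp(T\le2)^{1/2}.
\]
So $\inf_{u_0}\Pp(T\le2)>0$. Restarting at times $2,4,\dots$ proves (b).

\emph{(a) implies (c).} Suppose that (c) fails. Let $\varphi=\varphi_1/\|\varphi_1\|_\infty$ and $u_0=-n\varphi$. By Fatou's lemma, it suffices to show that $T\to\infty$ almost surely as $n\to\infty$.

There is a continuous nondecreasing $\chi\ge1$ such that
\[
 f(-r)\le C+r\chi(r)\quad(r\ge0),\qquad\int^\infty\frac{\dd r}{r\chi(r)}=\infty .
\]
If $f^+(-r)=O(r)$, take $\chi$ constant. Otherwise $r\mapsto f(-r)$ is convex and superlinear for $r\ge R_0$. Then take $\chi(r)=(f(-r)-f(-R_0))/(r-R_0)$ for large $r$, and $\chi$ constant for smaller $r$.

Let $y'=-(\mu_1+2\chi(2y))y$ with $y(0)=n$, and put $\psi=y\varphi$. For fixed $t$, we have $y(t)\to\infty$ as $n\to\infty$. Moreover,
\[
 u=Z-\psi+U,\qquad U:=G\bigl(f(u)-2\chi(2y)\psi\bigr).
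\]
On $\{U>0,\,u<0\}$ we have $|u|\le|Z|+\psi$. Hence $f(u)\le b+2\chi(2y)\psi$ there, where $b:=C+\bar f(2|Z|)\in L^1(Q_t)$. With $g=|f(u)|\one_{\{u\ge0\}}$, Lemma \ref{kato} gives
\[
 u\le X-\psi,\qquad X:=|Z|+G(g+b).
\]
Let $s<t\wedge T$ and suppose that $\|g\|_{L^1(Q_s)}\le1$. Then $[X]_s\le M$, with $M$ independent of $n$ and $s$. For all $R,\varepsilon>0$,
\[
 \|g\|_{L^1(Q_s)}\le M^p\eta(R)+\bar f(R)\Bigl(t|\{\varphi<\varepsilon\}|+\frac{M^p}{(\varepsilon y(t))^p}\Bigr).
\]
Choose $R$ and then $\varepsilon$ so that the right side is at most $1/2$ for all large $n$. By continuity in $s$, we get $\|g\|_{L^1(Q_{t\wedge T})}\le1/2$, and so $[u^+]_{t\wedge T}<\infty$. Since (c) fails, $I_-=\infty$, and Lemma \ref{nonexp} gives $[u^-]_{t\wedge T}<\infty$. By \eqref{integ} and maximality, $T>t$ for all large $n$. \qed

\section{Multiplicative Noise}\label{s6}
The proofs of Theorems \ref{t1}(ii), \ref{t2} and \ref{t3} allowed a general $\xi$, so they apply with $\xi=\sigma(u)$. To prove Theorem \ref{t5}, it remains to establish existence and uniqueness under Condition \ref{cF}.

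Take $q=2$ if $p>2$. Otherwise take $q\in(1,p)$ as in the theorem. The uniqueness statement below is local in time. By stopping at the first jump exceeding a large level and patching, we may therefore assume that $\lambda$ has bounded support.

Fix $t<\infty$. For $m\ge q$, the space $L^m(Q_t)$ has martingale type $q$. The moment inequalities for Poisson and Wiener integrals in such spaces \cite{BH,B}, together with Minkowski's inequality, give
\begin{equation}\label{type}
 \E\Bigl\|\int_{Q_t}K(\cdot\,;s,y)\xi(s,y)\,\Lambda(\dd s,\dd y)\Bigr\|_{L^m(Q_t)}^q
 \le C\sup_{s,y}\|K(\cdot\,;s,y)\|_{L^m(Q_t)}^q\,\|\xi\|_{L^q(\Omega\times Q_t)}^q
\end{equation}
for deterministic kernels $K$ and predictable $\xi$ of any sign.

\begin{lemma}[Integrals over small sets]\label{small}
For all $\varepsilon>0$ and $\beta\ge0$, with $C$ independent of both,
\[
 \Bigl\|\sup_{E\subset Q_t,\,|E|\le\varepsilon}\int_E|(Z_\xi)_\beta|\Bigr\|_{L^q(\Omega)}\le C\varepsilon^{1-1/p}\|\xi_\beta\|_{L^q(\Omega\times Q_t)} .
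\]
\end{lemma}

\begin{proof}
The field $(Z_\xi)_\beta$ is the integral of $\xi_\beta$ against the kernel of $G_\beta$. Split this kernel according as $k>\rho$ or $k\le\rho$, where $\rho=\varepsilon^{-1/p}$. Use $m=q$ for the first part and $m=p+1$ for the second. By Lemma \ref{pot}(ii), each part has $L^m$ norm at most $C\rho^{1-p/m}$. Apply \eqref{type} and H\"older's inequality on $E$, and note that $\varepsilon^{1-1/m}\rho^{1-p/m}=\varepsilon^{1-1/p}$.
\end{proof}

Let $f_n(r)=f((-n)\vee(r\wedge n))$, $f_\infty=f$ and $\eta(\infty)=0$.

\begin{lemma}[Stability]\label{stab}
Let $n\le n'\le\infty$. Let $u$ and $\tilde u$ solve \eqref{mult} with drifts $f_n$ and $f_{n'}$ and the same $u_0$, up to a stopping time $\tau\le t$. If $[\,|u|\vee|\tilde u|\,]_\tau\le M$, then
\[
 \E\|u-\tilde u\|_{L^q(Q_\tau)}^q+\E\|f_n(u)-f_{n'}(\tilde u)\|_{L^1(Q_\tau)}^q\le C_{M,t}\,\eta(n)^q .
\]
\end{lemma}

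\begin{proof}
On $Q_\tau$ put
\[
 e=u-\tilde u,\qquad U=|u|\vee|\tilde u|,\qquad g=|f_n(u)-f_{n'}(\tilde u)|,\qquad \xi=\sigma(u)-\sigma(\tilde u),
\]
and set these functions to zero after $\tau$. Then $|e|\le Gg+|Z_\xi|$, and on $Q_\tau$,
\[
 g\le L(U)(Gg+|Z_\xi|)+2\bar f(U)\one_{\{U>n\}} .
\]
Let $a_1=\|e_\beta\|_{L^q(\Omega\times Q_t)}$ and $a_2=\bigl\|\,\|g_\beta\|_1\bigr\|_{L^q(\Omega)}$. Both are finite because $[U]_t\le M$. For large $\beta$, Lemma \ref{gron} gives
\[
 \|g_\beta\|_1\le2\|L(U)(Z_\xi)_\beta\|_1+4M^p\eta(n).
\]
Insert \eqref{Ldec} with $J=0$, and apply Lemma \ref{small} to each term. Since $|\{U>2^j\}|\le M^p2^{-jp}$, the resulting series converges by \eqref{Lsum}. Thus
\[
 a_2\le C_M(a_1+\eta(n)),
\]
with $C_M$ independent of $\beta$. On the other hand, Minkowski's inequality and \eqref{type} with $m=q$ give
\[
 a_1\le C\varepsilon_\beta(a_1+a_2),\qquad\text{where }\ \varepsilon_\beta^q:=\int_0^\infty e^{-\beta qs}s^{-\theta(q-1)}\,\dd s .
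\]
As $q<p$, we have $\varepsilon_\beta\to0$ when $\beta\to\infty$. Choosing $\beta$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
\emph{Uniqueness.} The map $s\mapsto[\,|u|\vee|\tilde u|\,]_s$ is adapted, nondecreasing and left-continuous. We may therefore stop before it exceeds $M$ and apply Lemma \ref{stab} with $n=n'=\infty$. Two maximal solutions thus agree up to the smaller explosion time. By maximality, their explosion times agree.

\emph{Existence.} Each $f_n$ is Lipschitz. By \eqref{type}, Picard iteration in the weighted $L^q$ norm gives a global predictable solution $u_n$ with drift $f_n$. Put
\[
 w_n=Pu_0+Z_{\sigma(u_n)},\qquad A_n(t)=\|f_n(u_n)\|_{L^1(Q_t)},\qquad \tau_n^M=M\wedge\inf\{t:A_n(t)\ge M\}.
\]
Proposition \ref{noise}(i) and \eqref{dec} give $\sup_n\E[w_n]_t<\infty$ for each $t$. With $\tau=\tau_n^M\wedge\tau_{n'}^M$, set
\[
 \Delta_{n,n'}^M=\|u_n-u_{n'}\|_{L^1(Q_\tau)}+\|f_n(u_n)-f_{n'}(u_{n'})\|_{L^1(Q_\tau)} .
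\]
Stop also before the weak norm of $w_n$ or $w_{n'}$ exceeds a large level. This changes $\tau$ with uniformly small probability. Lemma \ref{stab} then shows that $\Delta_{n,n'}^M\to0$ in probability as $n,n'\to\infty$. Passing to a subsequence, we may assume that $\sum_n\Delta_{n,n+1}^M<\infty$ for all integers $M$, almost surely.

Define the stopping time $T=\sup\{t\ge0:\liminf_nA_n(t)<\infty\}$. Let $t<T$, and take an integer $M>t+2+\liminf_nA_n(t)$. If $A_n(t)+\Delta_{n,n+1}^M<M$, then $\tau_{n+1}^M>t$ and $A_{n+1}(t)\le A_n(t)+\Delta_{n,n+1}^M$. Start from an index at which $A_n(t)<M-1$ and the tail of the series is less than $1$. By induction, $\tau_n^M>t$ for all later indices. Hence $u_n$ and $f_n(u_n)$ converge almost everywhere and in $L^1(Q_t)$. Their limits are a predictable field $u$ and $f(u)$. Apply \eqref{type} and bounded convergence to $(\sigma(u_n)-\sigma(u))\one_{[0,T]}$. This shows that $u$ solves \eqref{mult} before $T$.

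Finally, suppose that $T<\infty$ and $f(u)\in L^1(Q_T)$; this includes the case $T=0$. By Fatou's lemma, almost surely $[w_n]_{T+1}$ is bounded along a subsequence. For each $s<T$, and for $s=0$, we have $A_n(s)\le\|f(u)\|_{L^1(Q_T)}+1$ for all large $n$. Since $|f_n(r)|\le\bar f(|r|)$, Lemma \ref{step}(b) bounds $A_n(s+\tau_0)$ along that subsequence, with $\tau_0>0$ independent of $s$. For $s>T-\tau_0$ this contradicts the definition of $T$. Hence $T>0$ and $(u,T)$ is maximal.
\end{proof}

\end{document}
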